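\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{defn}[prop]{Definition}

\newcommand{\FF}{\mathcal F}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}

\title[Connected covers and complete minors]{Homology of connected covers and complete minors of asymptotically optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected cover in a graph is a family of vertex sets whose non-empty intersections are all connected. Holmsen, Kim and Lee conjectured that if the nerve of such a family has homology in degree $d$, then the graph has a complete minor of order $d+2$. They proved this for $d\leq 3$. We prove the conjecture asymptotically, with a minor of order $(1-o(1))d$, for all graphs with at most $\exp(d^{1/6-\varepsilon})$ vertices. For an arbitrary graph with $n$ vertices and Hadwiger number $\eta$, we show that it holds up to an additive error $O(\eta^{6/7}\ln n)$. The exact conjecture is not settled here.
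\end{abstract}

\maketitle

\section{Introduction}

A nerve records which members of a family of sets intersect. If all non-empty intersections are contractible, then the nerve has the homotopy type of the union, and for subgraphs of a graph it has no homology above degree one. If the intersections are only required to be connected, then homology of any degree can occur. Such families are called connected covers. Complete minors give the basic examples. Partition the vertices of a graph into $d+2$ connected and pairwise adjacent sets. The complements of these sets form a connected cover whose nerve is a $d$-dimensional sphere.

Holmsen, Kim and Lee~\cite{HKL} defined the homological dimension $\gamma(G)$ of a graph $G$ to be the largest degree in which the nerve of a connected cover in $G$ has non-zero reduced homology. They conjectured that $\gamma(G)\geq d$ only if $G$ has a $K_{d+2}$ minor. In terms of the Hadwiger number $\eta(G)$, the largest order of a complete minor of $G$, the conjecture reads:
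\[\gamma(G)+2=\eta(G).\]
They proved it for $d\leq 3$, using Wagner's structure theorems, and for complete multipartite graphs. Two older results point in the same direction. Duchet and Meyniel~\cite{DM} bounded the Helly number of a connected cover by $\eta(G)$, which settles the case in which the nerve is the boundary of a simplex. Van der Holst, Laurent and Schrijver~\cite{HLS} proved a linear analogue, in which the connected sets are cut out by half-spaces.

The purpose of this article is to treat large $d$, where there is no exact description of the graphs without a $K_{d+2}$ minor. Our main result is Theorem~\ref{main}. It implies (see Corollary~\ref{consequences}.1) that every connected graph $G$ with $n\geq 2$ vertices satisfies:
\[\eta(G)\ \leq\ \gamma(G)+2\ \leq\ \eta(G)+O\big(\eta(G)^{6/7}\ln n\big).\]
It also implies (see Corollary~\ref{consequences}.2) that homology in degree $d$ forces a complete minor of order $(1-o(1))d$ whenever $n\leq\exp(d^{1/6-\varepsilon})$. The leading constant $1$ is optimal. In particular $\gamma$ and $\eta$ are asymptotically equal on all graphs of average degree at least $(\ln n)^7$ (see Corollary~\ref{consequences}.3). We fall short of the full conjecture in two ways: there is an error term, and this term grows with $n$. Removing the error term even for $n=d+O(1)$ would already prove the whole conjecture (see~\ref{cones}).

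The proof is a study of the complements of the members of a cover, which we call holes. In Section~\ref{removing} we reduce to covers that separate vertices and in which deleting any hole lowers $\gamma$ by at most one. A large hole then allows an inductive step. It remains to show that if all holes are small, then the graph has a large minor. Section~\ref{dense} does this when the holes are so small that the graph is almost complete. Section~\ref{sparse} contains the main step, Theorem~\ref{bighole}. It says that if each hole contains at most a $1/m$ fraction of the vertices, then either some minor has average degree proportional to $n$, or some minor has average degree of order at least $m^{6/5}$. Since $6/5>1$, the number of vertices can be halved while $\gamma$ drops by only $o(\eta)$.

\section{Minors and connected covers}

In this section we fix the notation and state the one external theorem that our proofs use. Constants in $O(\,\cdot\,)$ are absolute unless we say otherwise.

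\begin{point}
Graphs are finite, simple and non-empty. The vertex set of a graph $G$ is denoted by $V$, its size by $|G|$, and the subgraph induced on $X\subset V$ by $G[X]$. A set $X$ is connected if $G[X]$ is. Disjoint connected sets, called {\bf branch sets}, determine a minor of $G$. It has one vertex for each set, and two of its vertices are adjacent if an edge of $G$ joins the corresponding sets.

We write $\omega(G)$ for the largest size of a clique in $G$, $\eta(G)$ for the largest order of a complete minor of $G$, and $\rho(G)$ for the largest average degree of a minor of $G$. Neither $\eta$ nor $\rho$ increases when we pass to a minor.
\end{point}

\begin{thm}[Kostochka~\cite{Kos}, Thomason~\cite{Tho}]\label{KT}
There is a constant $c$ such that, for every $t\geq 2$, every graph of average degree at least $ct\sqrt{\ln t}$ has a $K_t$ minor. Thus $\rho(G)=O\big(\eta(G)\sqrt{\ln \eta(G)}\big)$ for every graph $G$ with an edge.
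\end{thm}

\begin{point}\label{defh}
Let $G$ be connected. A {\bf connected cover} in $G$ is a finite family $\FF$ of non-empty subsets of $V$, possibly with repetitions, such that every intersection of members is empty or connected. The union of the members need not be $V$. The {\bf nerve} $N(\FF)$ is the simplicial complex of subfamilies with a common vertex.

Homology is reduced and has coefficients in an arbitrary fixed field (in~\cite{HKL} this field is $\mathbf Z/2$). The nerve of the empty family has non-zero homology in degree $-1$. Define:
\[\gamma(G):=\max\{d\ |\ \widetilde H_d(N(\FF))\neq 0\text{ for some connected cover }\FF\text{ in }G\}.\]
The maximum exists, since repeating a member does not change the homotopy type of the nerve. It is convenient to work with $h(G):=\gamma(G)+2$. Then $h(K_1)=1$, and the example in the introduction shows that $h(G)\geq\eta(G)$.
\end{point}

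\begin{point}\label{hulls}
Let $\FF$ be a connected cover in a connected graph $G$. A {\bf hole} is a set $V\setminus X$ with $X$ in $\FF$. The {\bf hull} $\hull S$ of a set $S\subset V$ is the intersection of $V$ and all the members containing $S$. Hulls, and intersections of hulls, are connected if they are non-empty. If $S'\subset\hull S$, then $\hull{S'}\subset\hull S$. The following restatement of the definition is used throughout:
\begin{equation}\label{star}
\text{a hole that meets $\hull S$ also meets $S$.}\tag{$*$}
\end{equation}
For every set $S$ and every vertex $w\notin\hull S$, we fix a hole $Z(S,w)$ that contains $w$ and is disjoint from $S$.

The cover is called {\bf separating} if $\hull a=\{a\}$ for every vertex $a$. In this case the hole $Z(a,w)$, containing $w$ but not $a$, is defined for all $a\neq w$.
\end{point}

\section{Removing one member}\label{removing}

This section contains all the topology we need. Let $G$ be a connected graph with at least two vertices, and set $d:=\gamma(G)\geq 0$. A connected cover $\FF$ in $G$ is called {\bf minimal} if $\widetilde H_d(N(\FF))\neq0$ and $\FF$ has as few members as possible. The second part of the next proposition is due to Holmsen, Kim and Lee~\cite[Section 2]{HKL}.

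\begin{prop}\label{members}
Let $\FF$ be a minimal cover in $G$.
\begin{enumerate}
\item Every hole is non-empty, and every vertex lies in a hole.
\item For every $X$ in $\FF$, we have $h(G[X])\geq h(G)-1$.
\end{enumerate}
\end{prop}
\begin{proof}
If (1) fails, then the nerve is a cone and has no reduced homology.

To prove (2), let $\FF'$ be the family obtained by removing $X$. The nerve $N(\FF)$ is the union of $N(\FF')$ and the star of $X$. The star is contractible, and it meets $N(\FF')$ in the link $L$ of $X$. This gives an exact sequence:
\[\widetilde H_d(N(\FF'))\to\widetilde H_d(N(\FF))\to\widetilde H_{d-1}(L).\]
The first group vanishes by minimality, so the last one does not. The link $L$ is the nerve of the non-empty sets $X\cap Y$, for $Y$ in $\FF'$. These sets form a connected cover in $G[X]$.
\end{proof}

The proof of the following bound is similar to the treatment of complete multipartite graphs in~\cite{HKL}.

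\begin{cor}\label{half}
For every connected graph $G$, we have $h(G)\leq (|G|+\omega(G))/2$.
\end{cor}
\begin{proof}
We use induction on $n=|G|$, the case $n=1$ being clear. Choose a minimal cover. If a hole $V\setminus X$ has at least two vertices, then:
\[h(G)\leq 1+h(G[X])\leq 1+(n-2+\omega(G))/2.\]
Otherwise, by Proposition~\ref{members}.1, the holes are exactly the singletons. Every two element set is then its own hull, so $G$ is complete. Hence $h(G)\leq 1+h(K_{n-1})\leq n$.
\end{proof}

\begin{prop}\label{contract}
If a minimal cover in $G$ is not separating, then $G$ has an edge $e$ such that $h(G/e)\geq h(G)$.
\end{prop}
\begin{proof}
Assume $\hull a\neq\{a\}$. Since $\hull a$ is connected, it contains a neighbour $u$ of $a$. Contract the edge $au$ and call the resulting vertex $u$. Let $S$ be an intersection of members. If $S$ contains $a$, then it contains $u$. Therefore $S\setminus\{a\}$ is non-empty exactly when $S$ is, and in that case it is connected in $G/au$. Deleting $a$ from all the members thus gives a connected cover in $G/au$ with the same nerve.
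\end{proof}

We combine these statements into a description of smallest counterexamples to an upper bound on $h$.

\begin{cor}\label{smallest}
Let $\Phi$ be a non-decreasing function on the positive integers with $\Phi(1)\geq1$, and let $G$ be a connected graph with $h(G)>\Phi(|G|)$. Then $G$ has a connected minor $H$, with $n\geq 2$ vertices, and $H$ has a separating connected cover, with largest hole of size $D<n$, such that:
\[h(H)>\Phi(n)\qquad\text{and}\qquad \Phi(n)-\Phi(n-D)<1.\]
\end{cor}
\begin{proof}
Among the connected minors $H$ of $G$ with $h(H)>\Phi(|H|)$, choose one with the least number $n$ of vertices. Then $n\geq 2$. By Proposition~\ref{contract}, a minimal cover in $H$ is separating. If $X$ is its smallest member, then Proposition~\ref{members}.2 and the choice of $H$ give $\Phi(n)<h(H)\leq 1+h(H[X])\leq 1+\Phi(n-D)$.
\end{proof}

\section{Covers with small holes I}\label{dense}

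In this section we prove the conjecture up to an error that is sublinear in the number of vertices. Corollary~\ref{smallest} leads us to the following setting.

\begin{point}[\bf Setting I]\label{inputI}
{\em $G$ is a connected graph with $n\geq2$ vertices, together with a separating connected cover whose holes have at most $D$ vertices.}
\end{point}

\begin{prop}\label{nonedges}
In the setting~\ref{inputI}, at most $nD^2$ pairs of distinct vertices are non-adjacent.
\end{prop}
\begin{proof}
For each vertex $w$, choose a hole $Z_w$ containing $w$. Let $a$ and $b$ be distinct and non-adjacent. The connected set $\hull{a,b}$ contains a third vertex $w$. By~\eqref{star}, one of $a$ and $b$, say $a$, lies in $Z_w$. By~\eqref{star} again, $b$ lies in $Z(a,w)$. There are $n$ choices for $w$, then at most $D$ for $a$, and then at most $D$ for $b$.
\end{proof}

If few edges are missing, then the bound of Corollary~\ref{half} is almost attained by a minor:

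\begin{prop}\label{pairing}
Let $G$ be a graph with $n$ vertices and $M$ non-adjacent pairs, and let $\Delta\geq1$ be a real number. Then:
\[\eta(G)\geq \frac{n+\omega(G)}2-\frac{2M}{\Delta}-\frac{\Delta^2+1}{2}.\]
\end{prop}
\begin{proof}
Choose a largest clique $Q$. Delete all the vertices with more than $\Delta$ non-neighbours, and call the remaining graph $G'$. At most $2M/\Delta$ vertices are deleted.

Let $a$ be a vertex of $G'$. At most $1+\Delta+\Delta(\Delta-1)=\Delta^2+1$ vertices are within distance two of $a$ in the complement of $G'$. If $b$ is any other vertex of $G'$, then $ab$ is an edge and every further vertex of $G'$ is adjacent to $a$ or to $b$. We can therefore choose disjoint edges of this kind in $G'\setminus Q$, one at a time, until at most $\Delta^2+1$ vertices of $G'\setminus Q$ are left. These edges and the undeleted vertices of $Q$ are the branch sets of a complete minor. Their number is at least $\omega(G)+(n-\omega(G)-\Delta^2-1)/2-2M/\Delta$.
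\end{proof}

\begin{thm}\label{sublinear}
For every connected graph $G$, we have $h(G)\leq\eta(G)+3|G|^{6/7}$.
\end{thm}
\begin{proof}
Assume not, and apply Corollary~\ref{smallest} to $\Phi(s)=\eta(G)+3s^{6/7}$. Let $H$, $n$ and $D$ be as in that corollary. By concavity, $\frac{18}{7}Dn^{-1/7}\leq\Phi(n)-\Phi(n-D)<1$, so $D\leq n^{1/7}$. By Proposition~\ref{nonedges}, the graph $H$ has at most $n^{9/7}$ non-adjacent pairs. Corollary~\ref{half}, and Proposition~\ref{pairing} with $\Delta=n^{3/7}$, give:
\[h(H)\leq\frac{n+\omega(H)}{2}\leq\eta(H)+2n^{6/7}+\frac{n^{6/7}+1}{2}\leq\Phi(n).\]
This is a contradiction.
\end{proof}

\section{Covers with small holes II}\label{sparse}

The aim of this section is to show that a sparse graph has a hole containing a definite fraction of its vertices. This fraction does not depend on $n$.

\begin{thm}\label{bighole}
There is an absolute constant $C_0>0$ with the following property. In the setting~\ref{inputI}, if $\rho\geq\rho(G)$ and $n\geq200\rho$, then:
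\[D\geq \frac{n}{C_0\,\rho^{5/6}}.\]
\end{thm}

We are going to build a minor of large average degree from hulls of randomly chosen vertices. Random choices of branch sets are a standard tool, see for example~\cite{KS,Tho}. Here we have no useful bound on the size of the hulls, so their disjointness cannot come from counting vertices. It comes instead from~\eqref{star}, applied to the neighbours of vertices of small degree.

\begin{point}[\bf Setting II]\label{inputII}
{\em In addition to~\ref{inputI}, $\rho\geq\rho(G)$ is a real number, $V_0$ is the set of vertices of degree at most $2\rho$, and $(y_i)_{i\in I}$ is a finite family of independent uniformly random elements of $V_0$, called terminals.}
\end{point}

\begin{point}\label{basic}
For $A\subset I$, write $y_A:=\{y_i\ |\ i\in A\}$ and $P_A:=\hull{y_A}$. Set:
\[p:=2D/n,\qquad \lambda:=\rho p^2|I|.\]
Note that $\rho\geq1$ and $|V_0|\geq n/2$. Thus a terminal lies in a given hole with probability at most $p$.

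Fix $y$ in $V_0$. For every $b\neq y$, the hull $\hull{y,b}$ contains a neighbour $u$ of $y$, and then $b$ lies in $Z(y,u)$. Hence $n-1\leq2\rho D$, which gives $\rho p\geq1/2$. Consequently each of $p$, $p|I|$ and $\rho p^2$ is at most $2\lambda$.
\end{point}

\begin{defn}
A four element set $A\subset I$ is {\bf clean} if $P_A\cap P_B\subset y_A$ for every $B\subset I$ with $|A\cap B|\leq1$.
\end{defn}

\begin{prop}\label{clean}
In the setting~\ref{inputII}, a given four element set $A$ fails to be clean with probability at most $24\lambda$.
\end{prop}
\begin{proof}
Assume that $B$ shows that $A$ is not clean. By enlarging $B$, we may take $B=(I\setminus A)\cup\{i\}$ for some $i$ in $A$. The set $P_A\cap P_B$ is connected and contains $y_i$ and another vertex. It therefore contains a neighbour $u$ of $y_i$. By~\eqref{star}, the hole $Z(y_i,u)$ contains a terminal indexed by $A\setminus\{i\}$ and a terminal indexed by $I\setminus A$. For given $i$, $y_i$ and $u$, this has probability at most $3p\cdot|I|p$. There are four choices for $i$ and at most $2\rho$ choices for $u$.
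\end{proof}

\begin{point}\label{open}
For every two distinct non-adjacent vertices $a$ and $b$, fix a vertex $w(a,b)=w(b,a)$ in $\hull{a,b}\setminus\{a,b\}$. A two element set $e=\{i,j\}\subset I$ is called {\bf open} if $y_i$ and $y_j$ are distinct and non-adjacent. In that case we write $w_e:=w(y_i,y_j)$. A given $e$ fails to be open with probability at most $(2\rho+1)/|V_0|\leq6\rho/n$.
\end{point}

\begin{point}\label{walks}
For any vertices $v_0$ and $c$, there is a walk $v_0,v_1,\ldots$ ending in $c$ such that $v_{t+1}\in\hull{v_t,c}$ for all $t$. Indeed, let $v_{t+1}$ be the next vertex on a shortest path from $v_t$ to $c$ within $\hull{v_t,c}$. At each step either the hull becomes smaller, or it stays the same and the distance to $c$ within it drops. The process therefore reaches $c$. Like a non-revisiting path on a polytope, this walk never leaves a member that contains $c$.

Fix such a walk for every $v_0$ and $c$. Let $T=(i,j,l)$ be a triple of distinct indices, which we also regard as a subset of $I$. Assume that $\{i,j\}$ is open. Follow the walk from $v_0=w_{\{i,j\}}$ to $y_l$, and let $v_s$ be its first vertex in $P_{\{i,l\}}\cup P_{\{j,l\}}$. Define:
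\[E_T:=\{v_0,\ldots,v_{s-1}\},\qquad v_T:=v_s.\]
All these vertices lie in $P_T$. The triple $T$ is called {\bf regular} if:
\begin{itemize}
\item $s\geq1$ and $v_T\notin y_T$, and
\item $E_T\cap P_B=\emptyset$ for every $B\subset I$ that does not contain both $i$ and $j$.
\end{itemize}
For a regular triple, both $w_{\{i,j\}}$ and $v_T$ lie in $P_T\setminus y_T$.
\end{point}

\begin{prop}\label{regular}
In the setting~\ref{inputII}, the probability that $\{i,j\}$ is open and $T=(i,j,l)$ is not regular is at most $16\lambda$.
\end{prop}
\begin{proof}
Write $a=y_i$, $b=y_j$, $c=y_l$ and $w=w(a,b)$. If $s=0$, then~\eqref{star} shows that $c$ lies in $Z(a,w)$ or in $Z(b,w)$. If $v_T$ is $a$ or $b$, then, since $v_T\in\hull{w,c}$, the vertex $c$ lies in $Z(w,a)$ or in $Z(w,b)$. These four holes depend only on $a$ and $b$, so these events have total probability at most $4p$.

From now on assume $s\geq1$, and set $u:=v_{s-1}$. The vertex $u$ lies in $\hull{a,b,c}$, but in neither $\hull{a,c}$ nor $\hull{b,c}$. Thus the following holes are defined:
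\[Z':=Z(\{a,c\},u),\qquad Z'':=Z(\{b,c\},u).\]
By~\eqref{star}, we have $b\in Z'$ and $a\in Z''$.

If $v_T=c$, then $u$ is a neighbour of $c$, and the hole $Z(c,u)$ contains $a$ or $b$. Fix $c$ and any of its neighbours $u$. The probability that $a\in Z(c,u)$, $u\notin\hull{a,c}$ and $b\in Z(\{a,c\},u)$ is at most $p^2$, as one sees by choosing $a$ before $b$. The same holds with $a$ and $b$ exchanged. Summing over the neighbours of $c$, we find that $v_T=c$ has probability at most $4\rho p^2$.

For every $t\leq s-1$, the vertex $u$ lies in $\hull{v_t,c}$. By~\eqref{star}, this gives $E_T\subset Z'\cap Z''$. The holes $Z'$ and $Z''$ are determined by $a$, $b$ and $c$. Outside an event of probability at most $2p|I|$, they contain no terminal indexed by $I\setminus T$. In that case, if $j\notin B$, then $Z'$ is disjoint from $y_B$ and hence from $P_B$. Similarly, if $i\notin B$, then $Z''$ is disjoint from $P_B$. This is the second condition for regularity.

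The total probability of failure is at most $4p+4\rho p^2+2p|I|\leq16\lambda$ (see~\ref{basic}).
\end{proof}

The last ingredient allows us to connect vertices without passing through their terminals.

\begin{prop}\label{link}
In the setting~\ref{inputII}, let $T$ and $\alpha$ be disjoint subsets of $I$ with $|T|=3$ and $|\alpha|=2$. Let $x$ be a vertex determined by the terminals indexed by $T$. The probability that $x\in P_T\setminus y_T$, the set $\alpha$ is open, and $\hull{x,w_\alpha}$ meets $y_{T\cup\alpha}$ is at most $12p$.
\end{prop}
\begin{proof}
Assume that $y_i$ lies in $\hull{x,w_\alpha}$. If $i\in T$, then the hole $Z(x,y_i)$ contains $w_\alpha$, and so it meets $y_\alpha$. This hole is independent of the terminals indexed by $\alpha$. Hence this case has probability at most $3\cdot 2p$. If $i\in\alpha$, then the hole $Z(w_\alpha,y_i)$ contains $x$, and so it meets $y_T$. In the same way, this case has probability at most $2\cdot3p$.
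\end{proof}

\begin{proof}[Proof of Theorem~\ref{bighole}]
Let $q$ be the least integer greater than $32\rho^{1/3}$, so that $q\leq33\rho^{1/3}$. Set $k:=q^2$ and $r:=10q$. Consider an auxiliary graph consisting of $r$ disjoint copies of $K_{r,r}$, and let $J$ be its vertex set. Its $r^3$ edges, regarded as two element subsets of $J$, are called colours. Two independent uniformly random colours intersect with probability at most $2/r^2$.

Choose terminals as in~\ref{inputII}, indexed by the disjoint union $I:=\{1,\ldots,k\}\sqcup J$. Thus $|I|=201q^2$. By a pair we now mean a two element subset of $\{1,\ldots,k\}$. Give every pair $f$ a uniformly random colour $\chi(f)$, independently of each other and of the terminals.

We are going to prove that $\lambda>1/1000$. Since $\lambda=201\rho p^2q^2=O(\rho^{5/3}p^2)$ and $p=2D/n$, this gives the theorem. Assume therefore that $\lambda\leq1/1000$.
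\smallskip

\noindent{\em Successful triples.}
Let $T=(i,j,l)$ with $1\leq i<j<l\leq k$, and set $e_T:=\{i,j\}$. Call $T$ successful if the following conditions hold:
\begin{enumerate}
\item If $f\subset T$ is a pair and $f'\neq f$ is any pair meeting $f$, then $\chi(f)\cap\chi(f')=\emptyset$.
\item For $f=\{i,l\}$ and for $f=\{j,l\}$, the only distinct intersecting pairs $e'$, $f'$ with $\chi(e')=\chi(e_T)$ and $\chi(f')=\chi(f)$ are $e'=e_T$ and $f'=f$.
\item The set $e_T$ is open, and so is $\chi(f)$ for each pair $f\subset T$.
\item The triple $T$ is regular, and $f\cup\chi(f)$ is clean for each pair $f\subset T$.
\item For $x\in\{w_{e_T},v_T\}$ and each pair $f\subset T$, the hull $\hull{x,w_{\chi(f)}}$ is disjoint from $y_{T\cup\chi(f)}$.
\end{enumerate}

A pair meets fewer than $2k$ other pairs, so (1) fails with probability at most $3\cdot2k\cdot2/r^2=0.12$.

For (2), fix $f$ and consider another solution $(e',f')$. There are at most $4k$ candidates with $e'=e_T$ or $f'=f$, and each is a solution with probability $r^{-3}$. A solution with $e'=f$ or $f'=e_T$ requires $\chi(e_T)=\chi(f)$, which has probability $r^{-3}$. There are at most $k^3$ other candidates, and each is a solution with probability $r^{-6}$. Hence (2) fails with probability at most $2\big((4k+1)r^{-3}+k^3r^{-6}\big)<0.01$.

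By~\ref{open}, condition (3) fails with probability at most $24\rho/n\leq0.12$. Finally, fix the colouring and apply Propositions~\ref{clean}, \ref{regular} and~\ref{link}. The probability that (3) holds while (4) or (5) fails is at most:
\[3\cdot24\lambda+16\lambda+6\cdot12p\leq232\lambda<0.25.\]

Each triple is thus successful with probability at least $1/2$. Fix terminals and a colouring for which at least $\frac12\binom k3$ triples are successful.
\smallskip

\noindent{\em Branch sets.}
For a successful triple $T=(i,j,l)$, choose $f_T\in\{\{i,l\},\{j,l\}\}$ with $v_T\in P_{f_T}$. We associate with $T$ three connected sets, called pieces:
\[\hull{w_{e_T},w_{\chi(e_T)}},\qquad E_T,\qquad \hull{v_T,w_{\chi(f_T)}}.\]
The owner of the first two pieces is the pair $e_T$, and the owner of the third is $f_T$. The first and the third piece are called rays. By (5), a ray with owner $f$ is contained in $P_A\setminus y_A$, where $A=f\cup\chi(f)$. By (4), this set $A$ is clean.

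For a colour $\alpha$, let $W_\alpha$ be the union of all the pieces whose owner has colour $\alpha$. Every ray in $W_\alpha$ contains $w_\alpha$, and every piece $E_T$ shares the vertex $w_{e_T}$ with a ray having the same owner. Hence $W_\alpha$ is connected if it is non-empty.

We claim that the sets $W_\alpha$ are pairwise disjoint. Consider two pieces whose owners $f$ and $f'$ have different colours. In particular $f\neq f'$. There are three cases.
\begin{itemize}
\item Both pieces are rays. Set $A=f\cup\chi(f)$ and $B=f'\cup\chi(f')$. The two pairs share at most one index, and so do the two colours. By (1), the pairs and the colours cannot both intersect. Thus $|A\cap B|\leq1$. Since $A$ is clean, $P_A\setminus y_A$ is disjoint from $P_B$.
\item One piece is $E_T$, with $e_T=f$, and the other is a ray. The ray lies in $P_B$, where $B=f'\cup\chi(f')$ does not contain $f$. Since $T$ is regular, $E_T$ is disjoint from $P_B$.
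\item The pieces are $E_T\subset P_T$ and $E_{T'}\subset P_{T'}$. If they meet, then regularity gives $f\subset T'$ and $f'\subset T$. Then $T=f\cup f'=T'$, and so $f=e_T=f'$, a contradiction.
\end{itemize}
This proves the claim. The non-empty sets $W_\alpha$ are therefore the branch sets of a minor of $G$ with at most $r^3=1000q^3$ vertices.
\smallskip

\noindent{\em Counting edges.}
For a successful triple $T$, the vertex $v_T$ has a neighbour in $E_T$. This gives an edge between $W_{\chi(e_T)}$ and $W_{\chi(f_T)}$, and these two colours are distinct by (1). Since $T=e_T\cup f_T$, condition (2) shows that the ordered couple $(\chi(e_T),\chi(f_T))$ determines $T$. The minor thus has at least $\frac14\binom k3\geq k^3/64$ edges. Its average degree is at least:
\[\frac{2q^6}{64\cdot1000q^3}=\frac{q^3}{32000}>\rho.\]
This contradicts $\rho\geq\rho(G)$.
\end{proof}

\section{Homological dimension and the Hadwiger number}

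We now use Theorem~\ref{bighole} to shrink a graph until Theorem~\ref{sublinear} applies.

\begin{thm}\label{main}
Let $G$ be a connected graph with at least two vertices, let $\rho=\rho(G)$, and let $C_0$ be the constant of Theorem~\ref{bighole}. Then:
\[\eta(G)\ \leq\ \gamma(G)+2\ \leq\ \eta(G)+3(200\rho)^{6/7}+C_0\,\rho^{5/6}\ln|G|.\]
\end{thm}
\begin{proof}
The first inequality was noted in~\ref{defh}. Assume that the second one fails, and apply Corollary~\ref{smallest} to:
\[\Phi(s)=\eta(G)+3(200\rho)^{6/7}+C_0\,\rho^{5/6}\ln s.\]
Let $H$, $n$ and $D$ be as in that corollary. If $n<200\rho$, then Theorem~\ref{sublinear} gives $h(H)\leq\eta(H)+3n^{6/7}\leq\Phi(n)$, which is false. Hence $n\geq200\rho$. Since $\rho\geq\rho(H)$, Theorem~\ref{bighole} applies to $H$ and gives:
\[\Phi(n)-\Phi(n-D)=C_0\,\rho^{5/6}\ln\frac{n}{n-D}\geq C_0\,\rho^{5/6}\,\frac Dn\geq1.\]
This contradicts Corollary~\ref{smallest}.
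\end{proof}

Theorem~\ref{KT} allows us to express these bounds without $\rho$:

\begin{cor}\label{consequences}
Let $G$ be a connected graph with $n\geq2$ vertices.
\begin{enumerate}
\item We have $\gamma(G)+2\leq\eta(G)+O\big(\eta(G)^{6/7}\ln n\big)$.
\item Fix $\varepsilon>0$ and $0<\beta<\min\{\varepsilon,1/7\}$. Assume that $G$ has a connected cover whose nerve has non-zero homology in degree $d\geq2$, and that $n\leq\exp(d^{1/6-\varepsilon})$. Then $G$ has a complete minor of order at least $d-O(d^{1-\beta})$, where the constant depends only on $\varepsilon$ and $\beta$.
\item If $G$ has average degree at least $(\ln n)^7$, then $\gamma(G)=(1+o(1))\eta(G)$ as $n\to\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $\eta=\eta(G)$ and $\rho=\rho(G)$. By Theorem~\ref{KT}, $\rho=O(\eta\sqrt{\ln\eta})$. Since $2\leq\eta\leq n$, we get $\rho^{6/7}=O(\eta^{6/7}\ln n)$ and $\rho^{5/6}=O(\eta^{6/7})$. This proves (1).

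For (2), we may assume $\eta\leq d$. Then $\rho=O(d\sqrt{\ln d})$, and the two error terms in Theorem~\ref{main} are $O(d^{6/7}\ln d)$ and $O(d^{1-\varepsilon}\ln d)$.

For (3), we have $\ln n\leq\rho^{1/7}$. Thus $\eta\to\infty$, and both error terms are $O(\rho^{41/42})$, which is $o(\eta)$.
\end{proof}

\section{Two examples}

We end with two examples showing how far our statements can be improved.

\begin{point}\label{cones}
Let $G$ be a connected graph with at least two vertices, and let $G^+$ be obtained by adding a vertex $v$ adjacent to all of $V$. Then $\eta(G^+)=\eta(G)+1$. Let $\FF$ be a minimal cover in $G$. The sets $X\cup\{v\}$, for $X$ in $\FF$, together with $V$, form a connected cover in $G^+$. Its nerve is the union of a simplex and a cone, which intersect in $N(\FF)$. It is thus homotopy equivalent to the suspension of $N(\FF)$, and $\gamma(G^+)\geq\gamma(G)+1$.

By iterating this construction, any counterexample to the conjecture would give counterexamples with $\gamma$ arbitrarily large and $n-\gamma$ bounded. Removing the error term in Corollary~\ref{consequences}.2, even for such graphs, is therefore equivalent to proving the full conjecture.
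\end{point}

\begin{point}
Let $G$ have vertex set $\{1,\ldots,m\}^2$, with two vertices adjacent if they lie in the same row or in the same column. The complements of the rows and of the columns form a separating connected cover with $D/n=1/m$. The graph has fewer than $m^3$ edges, while a graph of average degree $\rho$ has at least $\rho^2/2$ edges. Hence $\rho(G)\leq\sqrt2\,m^{3/2}$, and the assumption $n\geq200\rho(G)$ holds for large $m$. It follows that the exponent $5/6$ in Theorem~\ref{bighole} cannot be replaced by any number smaller than $2/3$.
\end{point}

\end{document}
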